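\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tod}{\stackrel{\mathcal D}{\to}}

\title{Sojourn measures of Student and Fisher--Snedecor random fields above arbitrarily high moving levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Volumes of excursion sets of strongly dependent Student and Fisher--Snedecor random fields on $\R^d$ are studied for levels growing at an arbitrary rate. A necessary and sufficient condition for the mean-square reduction principle is obtained. It holds for all levels if the denominator has $n<d$ degrees of freedom. For $n>d\ge2$ it is also necessary for the corresponding limit theorem. Beyond it, mixed and then normal limits are proved, up to the point where the law of large numbers fails. These results need no local regularity and no spectral density. At the last threshold, a power behaviour of the covariance at zero gives a compound Poisson limit.
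\end{abstract}

\section{Introduction}

Student and Fisher--Snedecor random fields arise as maps of test statistics in imaging, see \cite{wor}. The volume of the region where such a map exceeds a threshold is one of its simplest summaries. Larger observation windows call for higher thresholds, so one needs the distribution of this volume when the window and the level grow together.

For Gaussian processes, normal and compound Poisson limits of high-level sojourns are due to Berman \cite{ber83,ber92}, who also considered vector processes in shrinking and expanding spheres \cite{ber84}. A compound Poisson theorem for simultaneous high exceedances of vector Gaussian fields is given in \cite{dhm}. Under strong dependence the basic tool is the reduction principle \cite{dm,ta75}, which replaces a functional by the first term of its Hermite expansion.

Leonenko and Olenko \cite{lo} applied this principle to Student ($\kappa=1$) and Fisher--Snedecor ($\kappa=2$) fields with $n$ denominator degrees of freedom. Their underlying covariance is $B(r)=r^{-\alpha}L(r)$, and they impose a condition on its spectral density. For a window of size $r$, Theorems 8 and 9 of \cite{lo} give a normal and a Rosenblatt-type limit, respectively, when the level satisfies
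\begin{equation}\label{old}
a(r)^{n/\kappa}=o(r^{\gamma/2}),\qquad \gamma<\min(\alpha,d-\kappa\alpha).
\end{equation}
Subsequent papers treat components with different memory \cite{oo1,oo2}, more general subordinated fields \cite{ms}, and moving levels for spatiotemporal Gaussian fields \cite{lr}. We know of no enlargement of the range \eqref{old}.

This paper has two aims. The first is to replace \eqref{old} by the exact condition. With $\eps\asymp a^{-1/\kappa}$ it reads
\[
J:=\int_{\|x\|\le1}\bigl(\eps^2+1-B(\|x\|)\bigr)^{-n/2}\dd x=o\bigl(r^dB(r)^\kappa\bigr).
\]
This is no restriction at all if $n<d$. If $n>d$, it holds whenever $a^{(n-d)/\kappa}=o(r^{d-\kappa\alpha}L(r)^\kappa)$, and for smooth fields that rate is optimal. The second aim is to find the limit laws at higher levels. For $n>d$ an independent normal term appears when $J$ is of order $r^dB(r)^\kappa$. It then dominates until $J$ is of order $r^d$, where a compound Poisson law takes over. For $d=1$ the necessity and the new limits are proved for covariances that are also valid in the plane.

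High values of these fields come from near-zeros of the denominator. Consequently each fixed Hermite term of the sojourn measure is negligible against the first one at every level, and the normal term comes from terms of unbounded order. We handle it through elementary symmetric polynomials of block integrals, a device related to \cite{mcl,mor}. It requires only a few moments within each block, and isotropy supplies them. Conditioning on an exceedance at a given point, which we use throughout, is Berman's method \cite{ber83,ber92}.

Sections~\ref{s2} and~\ref{s3} introduce the fields and their Hermite expansions. Section~\ref{s4} states auxiliary lemmata and the main theorems, which are proved in Section~\ref{s5}. The compound Poisson theorem is stated in Section~\ref{s6} and proved in Section~\ref{s7}. Section~\ref{s8} lists the cases left open.

We write $|\cdot|$ for Lebesgue measure, $\|\cdot\|$ for the Euclidean norm, and $\omega_k$ for the volume of the unit ball in $\R^k$. Positive constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, depend neither on $r$ nor on the level. All results also hold along sequences $r\to\infty$.

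\section{Student and Fisher--Snedecor random fields}\label{s2}

Let $\eta(x)=(\xi(x),\zeta(x))\in\R^m\times\R^n$, $x\in\R^d$, be a vector random field.

\begin{definition}
The Student field (for $m=1$) and the Fisher--Snedecor field are
\[
T_n(x):=\frac{\xi(x)}{\|\zeta(x)\|/\sqrt n},\qquad F_{m,n}(x):=\frac{\|\xi(x)\|^2/m}{\|\zeta(x)\|^2/n}.
\]
\end{definition}

Throughout, $a=a(r)\to\infty$ is an arbitrary level function. To treat both fields together, put
\[
\begin{array}{llll}
\kappa=1,& g(u)=\max(u,0),& \eps=\sqrt n/a&\text{for }T_n,\\[2pt]
\kappa=2,& g(u)=\|u\|,& \eps=\sqrt{n/(ma)}&\text{for }F_{m,n}.
\end{array}
\]
We may suppose that $\eps\le1$. The indicator that the field exceeds $a$ at $x$ is
\[
\chi(x):=\mathbf 1\{\|\zeta(x)\|<\eps g(\xi(x))\}.
\]
It does not change when $\eta(x)$ is multiplied by a positive number.

\begin{assumption}\label{a1}
The components $\eta_1,\dots,\eta_{m+n}$ are independent copies of a measurable, mean-square continuous, homogeneous isotropic Gaussian field with mean zero and variance one. Its covariance satisfies $B(r)=r^{-\alpha}L(r)$ for large $r$, where $0<\alpha<d/\kappa$ and $L$ is slowly varying at infinity.
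\end{assumption}

This assumption is always in force, and we write $B(x)$ for $B(\|x\|)$. If $|B(x)|=1$, then $|B(kx)|=1$ for all integers $k$, so $x=0$. Hence $|B|$ is bounded away from $1$ outside each neighbourhood of the origin. Together with Fatou's lemma in the spectral representation, this gives
\begin{equation}\label{basic}
1-B^2\asymp1-B,\qquad 1-B(t)\ge ct^2\quad(0\le t\le1).
\end{equation}

\begin{assumption}\label{a2}
If $d=1$, then $B(\|x\|)$ is also positive definite on $\R^2$.
\end{assumption}

Assumption~\ref{a2} is void for $d\ge2$. Under it, $B(t)=\int_0^\infty Y(\lambda t)\,\Phi(\mathrm d\lambda)$, where $Y(\|x\|)$ is the characteristic function of the uniform law on the unit sphere of $\R^{\max(d,2)}$ and $\Phi$ is a probability measure on $(0,\infty)$. By standard properties of Bessel functions, $1-Y(t)\asymp\min(1,t^2)$, and $Y(\|x\|)$ and its partial derivatives are $O(\|x\|^{-1/2})$. Put $\bar\Phi(\lambda):=\Phi((\lambda,\infty))$ and
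\[
\sigma^2(t):=\int_0^\infty\min(1,\lambda^2t^2)\,\Phi(\mathrm d\lambda)\asymp1-B(t).
\]
Splitting the integral at $K/t$ shows that
\begin{equation}\label{split}
\sigma^2(\delta t)\le\bar\Phi(K/t)+K^2\delta^2\sigma^2(t),\qquad K\ge1,\quad \delta,t>0.
\end{equation}

Let $\Delta$ be a bounded convex set with the origin in its interior, and let $\Delta(r):=r\Delta$.

\begin{definition}
The sojourn measure in a Borel set $D$ is $M(D):=\int_D\chi(x)\dd x$. The first Minkowski functional is $M_r:=M(\Delta(r))$.
\end{definition}

Put $p:=\E\chi(0)$, so that $\E M_r=p|\Delta|r^d$. Let $\Pb^x$ and $\E^x$ denote conditioning on $\chi(x)=1$. By dominated convergence,
\begin{equation}\label{p}
p\sim(2\pi)^{-n/2}\omega_n\eps^n\,\E g(\xi(0))^n .
\end{equation}
For the same reason, under $\Pb^0$ the vector $(\xi(0),\zeta(0)/\eps)$ converges in law, with all moments, to a vector $(U,V)$ with density proportional to $e^{-\|u\|^2/2}\mathbf 1\{\|v\|<g(u)\}$. The density of $g(U)$ is proportional to $t^{m+n-1}e^{-t^2/2}$, $t>0$.

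\section{Hermite expansions}\label{s3}

We refer to \cite{jan} for the Hermite polynomials $H_k$, Wiener chaos, Mehler's formula and hypercontractivity. Write $\chi(x)=\sum_{l\ge0}\chi_l(x)$, where $\chi_l(x)$ is the term of order $l$ in the Hermite expansion with respect to $\eta(x)$. Terms of different orders are orthogonal, and
\[
\E\chi_l(x)\chi_l(y)=v_lB(x-y)^l,\qquad v_l\ge0.
\]
The Hermite coefficients are $p$ times the $\Pb^0$-means of the Hermite polynomials. By symmetry and Section~\ref{s2}, $\chi_0=p$, $\chi_l=0$ for $0<l<\kappa$, and $\chi_\kappa(x)=(\mu+o(1))\,p\,G(\eta(x))$, where
\[
\begin{array}{lll}
G(u,v)=u,&\mu=\sqrt2\,\Gamma(n/2+1)/\Gamma((n+1)/2)&\text{for }T_n,\\[2pt]
G(u,v)=\|u\|^2/m-\|v\|^2/n,&\mu=n/2&\text{for }F_{m,n}.
\end{array}
\]
In the second case we used $\E^0\|\eta(0)\|^2=m+n$, which holds because $\|\eta(0)\|$ is independent of $\chi(0)$. Define
\[
b_r:=\mu p\,r^dB(r)^{\kappa/2},\qquad R_r:=r^{-d}B(r)^{-\kappa/2}\int_{\Delta(r)}G(\eta(x))\dd x .
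\]

By Potter's bounds \cite[Theorem 1.5.6]{bgt} and $r^dB(r)^\kappa\to\infty$, we have $B(rx)/B(r)\to\|x\|^{-\alpha}$ in $\mathbf L_\kappa$ on bounded sets. Since $B$ vanishes at infinity, it follows that
\begin{equation}\label{higher}
\int_{\|x\|\le Cr}|B(x)|^{\kappa+1}\dd x=o\bigl(r^dB(r)^\kappa\bigr).
\end{equation}
It also follows that $R_r\tod R$, with convergence of all moments. For $\kappa=1$ the limit $R$ is centred normal with variance $\int_\Delta\int_\Delta\|x-y\|^{-\alpha}\dd x\dd y$. For $\kappa=2$ the Karhunen--Lo\`eve expansion and the Hilbert--Schmidt convergence of the kernels give $R=\sum_j\lambda_jG(Z_j)$. Here the $Z_j$ are independent standard Gaussian vectors, and the $\lambda_j$ are the eigenvalues of the kernel $\|x-y\|^{-\alpha}$ on $\mathbf L_2(\Delta)$. This is the Rosenblatt-type variable $R(m,n)$ of \cite{lo}. In both cases $\E e^{c|R|}<\infty$ for some $c>0$.

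In this notation, the conclusion of Theorems 8 and 9 of \cite{lo} is
\begin{equation}\label{LO}
(M_r-\E M_r)/b_r\tod R .
\end{equation}

\section{Central and non-central limit theorems for moving levels}\label{s4}

We begin with four auxiliary statements. Put
\[
J:=\int_{\|x\|\le1}\bigl(\eps^2+1-B(x)\bigr)^{-n/2}\dd x,\qquad
w_r^2:=|\Delta|r^d\int_{\|x\|\le1}\E\chi(0)\chi(x)\dd x .
\]
Note that $J\ge c$.

\begin{lemma}\label{l1}
{\rm(a)} If $\varsigma_j^2$ is the conditional variance of $\eta_1(x_j)$ given $\eta_1(x_1),\dots,\eta_1(x_{j-1})$, then
\[
\E\prod_{j=1}^k\chi(x_j)\le C_k\,p^k\prod_{j=1}^k(\eps^2+\varsigma_j^2)^{-n/2}.
\]
{\rm(b)} $\E\chi(0)\chi(x)\asymp p^2(\eps^2+1-B(x))^{-n/2}$ uniformly in $x$. In particular, $w_r^2\asymp p^2r^dJ$.

\noindent{\rm(c)} For each $q\ge0$ we have $v_q\le C_qp^2$, and $\sum_{l\ge q}v_l|B(x)|^l\le C_qp^2|B(x)|^q$ for $\|x\|\ge1$.
\end{lemma}

Part (b) of the next lemma is a variant of the moment inequalities in \cite{bs,ta77}. It has a first moment on the right-hand side, which matters for rare events.

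\begin{lemma}\label{l2}
Let $Z_1,\dots,Z_k$ be jointly Gaussian vectors of total dimension at most $\nu$, each of them standard. Let $\theta_i>0$ bound the absolute correlations between the coordinates of $Z_i$ and those of the other vectors. Suppose that $\theta:=\max_i\theta_i\le1/(4\nu^2)$.

\noindent{\rm(a)} For Borel cones $A_i$ with vertex at the origin,
\[
\Pb(Z_i\in A_i\text{ for all }i)=(1+O(\theta))\prod_i\Pb(Z_i\in A_i).
\]
{\rm(b)} If $f_i$ has polynomial growth and no Hermite terms of order less than $q_i\ge0$, then
\[
\Bigl|\E\prod_if_i(Z_i)\Bigr|\le C\prod_i\theta_i^{q_i/2}\,\E|f_i(2Z_i)| .
\]
The constants depend only on $\nu$ and the $q_i$.
\end{lemma}

For $x\ne x'$, let $Z(x,x')$ be the standard Gaussian vector obtained by normalizing the coordinates of $(\eta(x)+\eta(x'),\eta(x)-\eta(x'))$. Part (b) below is a form of local nondeterminism, cf.~\cite{pitt}, that follows from isotropy alone.

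\begin{lemma}\label{l3}
Let Assumptions~\ref{a1} and~\ref{a2} hold.

\noindent{\rm(a)} Put $\gamma_0:=\min(\alpha,1)/2$. If the sets $\{x,x'\}$ and $\{y,y'\}$ are at distance $z\ge1$, then all correlations between coordinates of $Z(x,x')$ or $\eta(x)$ and coordinates of $Z(y,y')$ or $\eta(y)$ are $O(z^{-\gamma_0})$.

\noindent{\rm(b)} For each $k$ there are $K\ge1$ and $c>0$ such that
\[
\Var\bigl(\eta_1(x)\mid\eta_1(x_1),\dots,\eta_1(x_k)\bigr)\ge c\,\bar\Phi(K/t)\qquad\text{if }\min_j\|x-x_j\|\ge t>0 .
\]
\end{lemma}

\begin{lemma}\label{l4}
Let Assumptions~\ref{a1} and~\ref{a2} hold and let $n>d$. For every bounded Borel set $D$, every $x$ and every $\delta\in(0,1/2]$ one can write $M(D)=M'+M''$ with $M',M''\ge0$ and
\[
\E^x(M')^2\le C\delta^{-n}p^2(J+|D|)^2,\qquad \E^xM''\le C\delta^{n-d}pJ,
\]
where $C$ does not depend on $D$, $x$ or $\delta$.
\end{lemma}

We now give the exact form of the reduction principle.

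\begin{theorem}\label{t1}
Under Assumption~\ref{a1}, $\Var M_r\sim b_r^2\,\E R^2+w_r^2$. The difference $(M_r-\E M_r)/b_r-R_r$ tends to zero in mean square if and only if
\begin{equation}\label{crit}
J=o\bigl(r^dB(r)^\kappa\bigr).
\end{equation}
In particular, \eqref{crit} and \eqref{LO} hold in each of the following cases:
\begin{itemize}
\item[\rm(i)] $n<d$, with no restriction on $a(r)$;
\item[\rm(ii)] $n=d$ and $\log a(r)=o(r^{d-\kappa\alpha}L(r)^\kappa)$;
\item[\rm(iii)] $n>d$ and $a(r)^{(n-d)/\kappa}=o(r^{d-\kappa\alpha}L(r)^\kappa)$.
\end{itemize}
\end{theorem}

The main result describes what happens when \eqref{crit} fails. By Lemma~\ref{l1}(b),
\begin{equation}\label{ratio}
w_r^2/b_r^2\asymp J/(r^dB(r)^\kappa).
\end{equation}

\begin{theorem}\label{t2}
Let Assumptions~\ref{a1} and~\ref{a2} hold and let $n>d$.

\noindent{\rm(a)} If $J=o(r^d)$ and $w_r/(b_r+w_r)\to\tau\in[0,1]$, then
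\[
\frac{M_r-\E M_r}{b_r+w_r}\tod(1-\tau)R+\tau\mathcal N,
\]
where $\mathcal N$ is standard normal and independent of $R$.

\noindent{\rm(b)} $M_r/\E M_r\to1$ in probability if and only if $J=o(r^d)$.

\noindent{\rm(c)} The limit theorem \eqref{LO} holds if and only if \eqref{crit} holds.
\end{theorem}

The case $n=d$ is different. For smooth fields $J\asymp\log a$, so the mean-square reduction fails at very high levels. The limit theorem nevertheless survives. Thus the condition $n>d$ cannot be dropped from Theorem~\ref{t2}.

\begin{theorem}\label{t3}
Let Assumption~\ref{a1} hold, let $n=d$, and let $\eta$ have twice continuously differentiable paths. Then $(M_r-\E M_r)/b_r-R_r\to0$ in $\mathbf L_1$, and hence \eqref{LO} holds, for every $a(r)\to\infty$.
\end{theorem}

\begin{remark}
In \cite[Theorem 9]{lo} the range of $\gamma$ is printed with $d-\alpha$. We quoted it in \eqref{old} with $d-2\alpha$, as required by the reduction theorem used in its proof. Theorem~\ref{t2}(c), applied to a smooth field with $\alpha$ close to $d/2$, shows that this correction is needed.
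\end{remark}

\section{Proofs of the results of Section~\ref{s4}}\label{s5}

\begin{proof}[Proof of Lemma~\ref{l1}]
Given $\xi$ and $\zeta(x_1),\dots,\zeta(x_{j-1})$, the probability that $\chi(x_j)=1$ is at most
\[
\min\bigl\{1,C(\eps g(\xi(x_j))/\varsigma_j)^n\bigr\}\le Cp\bigl(1+g(\xi(x_j))^n\bigr)(\eps^2+\varsigma_j^2)^{-n/2}.
\]
Multiplying these bounds and applying H\"older's inequality gives (a). With \eqref{basic} this also gives the upper bound in (b).

For the lower bound write $\eta(x)=t\eta(0)+\sqrt{1-t^2}\,(\xi',\zeta')$, where $t=B(x)$ and $(\xi',\zeta')$ is standard and independent of $\eta(0)$. Since $t$ is bounded away from $-1$, there is $C$ such that $\chi(0)\chi(x)=1$ on the event
\[
2\le\xi_1(0)\le3,\qquad\xi_1'\ge C,\qquad\|\zeta(0)\|<\eps,\qquad\sqrt{1-t^2}\,\|\zeta'\|<\eps .
\]
This event has probability at least $c\eps^{2n}(\eps^2+1-t)^{-n/2}$.

Finally, fix $y\ne0$ with $B(y)>\sup_{\|x\|\ge1}|B(x)|$. By (b), $\sum_lv_lB(y)^l\le Cp^2$, which implies (c).
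\end{proof}

\begin{proof}[Proof of Lemma~\ref{l2}]
(a) The eigenvalues of the joint covariance matrix lie in $[1-\nu\theta,1+\nu\theta]$. Up to factors $1+O(\theta)$, the joint density therefore lies between the centred Gaussian densities with scalar covariance matrices $1-\nu\theta$ and $1+\nu\theta$. Both of these give a cone the same mass as the standard density does.

(b) Let $Z,Z^*$ be jointly Gaussian standard vectors whose cross-covariance is half the identity. Their joint density is at most $C$ times that of two independent copies of $2Z$. Hence the Hermite terms $f^{(l)}$ of a function $f$ satisfy
\[
\sum_l2^{-l}\|f^{(l)}\|_2^2=\E f(Z)f(Z^*)\le C\bigl(\E|f(2Z)|\bigr)^2 .
\]
Put $t_i:=\sqrt{\nu\theta_i}$. Divide the cross-covariance of $Z_i$ and $Z_j$ by $t_it_j$ for all $i\ne j$, keeping the diagonal blocks. The new off-diagonal entries are at most $1/\nu$ in modulus, so we obtain the covariance matrix of a Gaussian family $(Z_i')$. The family $(Z_i)$ has the law of $(t_iZ_i'+\sqrt{1-t_i^2}\,Z_i'')$, where the $Z_i''$ are standard and independent of each other and of $(Z_i')$. Integrate out the $Z_i''$ by Mehler's formula, and apply H\"older's inequality and the hypercontractive bound $\|f^{(l)}\|_k\le k^{l/2}\|f^{(l)}\|_2$. This gives
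\[
\Bigl|\E\prod_if_i(Z_i)\Bigr|\le\prod_i\sum_{l\ge q_i}t_i^lk^{l/2}\|f_i^{(l)}\|_2
\le C\prod_i\E|f_i(2Z_i)|\sum_{l\ge q_i}(2k\nu\theta_i)^{l/2}.
\]
Since $2k\nu\theta_i\le1/2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l3}]
(a) We may assume that $z\ge4$. The sums, and the differences over distances greater than $1$, have variances bounded below. So it suffices to consider values of $\eta_1$ and its increments along vectors $h,h'$ of length at most $1$. Two values have covariance $O(z^{-\alpha/2})$. By the decay of $Y$ and its derivatives, the covariance of two increments is at most
\[
C\int_0^\infty\min(1,\lambda\|h\|)\min(1,\lambda\|h'\|)(\lambda z)^{-1/2}\,\Phi(\mathrm d\lambda)\le Cz^{-1/2}\sigma(\|h\|)\sigma(\|h'\|)
\]
in modulus. Here we used the Cauchy--Schwarz inequality for $\lambda>1$ and $\sigma(t)\ge ct$ for $\lambda\le1$. For an increment and a value, the same estimate holds without the factors containing $h'$.

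(b) Take $x=0$. The variance of $\eta_1(0)-\sum_jc_j\eta_1(x_j)$ is the $\Phi$-integral of the mean of
$|1-\sum_jc_je^{\mathrm i\langle u,\lambda x_j\rangle}|^2$
over unit vectors $u$. It is enough to bound this mean below when all $\|\lambda x_j\|\ge K$. The uniform law on the sphere is an average of uniform laws on great circles. For at least half of the circles, the projections of all the $\lambda x_j$ on the plane of the circle have lengths $K_j\ge cK$, where $c$ depends only on $k$ and $d$. On such a circle the sum is
\[
P(\phi)=\sum_jc_je^{\mathrm if_j(\phi)},\qquad f_j(\phi)=K_j\cos(\phi-\phi_j).
\]

We remove its terms one at a time by differential operators $\mathcal D_j$. Suppose that
\[
\mathcal D_{j-1}\cdots\mathcal D_1P=\sum_{l\ge j}A_{jl}\,e^{\mathrm if_l},
\]
where the $A_{jl}$ are rational functions of $z=e^{\mathrm i\phi}$. If $A_{jj}\equiv0$, let $\mathcal D_j$ be the identity. Otherwise put
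\[
\mathcal D_j:=1-\frac1{u_j}\frac{\mathrm d}{\mathrm d\phi},\qquad u_j:=\mathrm if_j'+\frac{A_{jj}'}{A_{jj}},
\]
with primes denoting derivatives in $\phi$. The function $u_j$ is not identically zero, since $f_j'$ has a pole at $z=0$ and $A_{jj}'/A_{jj}$ does not. The operator $\mathcal D_j$ annihilates the $j$th term and preserves the form of the others. Hence $\mathcal D_k\cdots\mathcal D_1P=0$, whereas $\mathcal D_k\cdots\mathcal D_11=1$.

The degrees of all these rational functions are bounded in terms of $k$. So there is an arc of length $c$ at distance at least $c$ from all zeros and poles of the $f_j'$ and of the nonzero $A_{jj}$, with $c$ depending only on $k$. On this arc $|f_j'|\ge cK_j$. The function $A_{jj}'/A_{jj}$ is a sum of boundedly many terms $\pm\mathrm iz/(z-z_l)$, so it and its first $k$ derivatives are bounded there. For large $K$, therefore, $1/u_j$ and its first $k$ derivatives are bounded on the arc, uniformly in the $c_l$, $K_l$ and $\phi_l$.

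Let $\psi$ be a translate of a fixed smooth function with integral $1$, supported in the arc. Apply the transpose of $\mathcal D_k\cdots\mathcal D_1$ to $\psi$ and call the result $\tilde\psi$. Then $|\tilde\psi|\le C$ and $\int\tilde\psi\,(1-P)\dd\phi=1$. Thus $\int|1-P|^2\dd\phi\ge c$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l4}]
Take $x=0$, let $K$ be the constant of Lemma~\ref{l3}(b) for $k=2$, and put $\sigma_\eps^2(y):=\eps^2+\sigma^2(\|y\|)$. Call $y\ne0$ \emph{bad} if
\[
\eps^2+\bar\Phi(2K/\|y\|)<\delta^2\sigma_\eps^2(y),
\]
and \emph{good} otherwise. Let $M'$ and $M''$ be the integrals of $\chi$ over the good and the bad points of $D$.

A bad point satisfies $\bar\Phi(2K/\|y\|)<1/4$, so all bad points lie in a fixed ball $\|y\|\le C$. By \eqref{split}, a bad point also satisfies $\sigma_\eps(\delta y)\le C\delta\sigma_\eps(y)$. Lemma~\ref{l1}(b) now gives
\[
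\E^0M''\le Cp\int_{\rm bad}\sigma_\eps(y)^{-n}\dd y\le Cp\,\delta^n\int_{\|y\|\le C}\sigma_\eps(\delta y)^{-n}\dd y\le C\delta^{n-d}pJ .
\]

Next let $y$ be good and $\|y'\|\le\|y\|$. Among the points $0,y,y'$, either $y$ or $0$ is at distance at least $\|y\|/2$ from the other two. List that point last in Lemma~\ref{l1}(a). By Lemma~\ref{l3}(b) its conditional variance is at least $c\bar\Phi(2K/\|y\|)$. Hence
\[
\E\chi(0)\chi(y)\chi(y')\le C\delta^{-n}p^3\sigma_\eps(y)^{-n}\bigl(\sigma_\eps(y')^{-n}+\sigma_\eps(y-y')^{-n}\bigr).
\]
The integral of $\sigma_\eps^{-n}$ over any set of measure $|D|$ is at most $C(J+|D|)$. Integrating first in $y'$ and then in $y$ gives the bound for $M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We have $M_r-\E M_r=(1+o(1))b_rR_r+V_r$, where $V_r:=\sum_{l>\kappa}\int_{\Delta(r)}\chi_l(x)\dd x$ is orthogonal to $R_r$. Moreover,
\[
\Var V_r=\int|\Delta(r)\cap(\Delta(r)+x)|\sum_{l>\kappa}v_lB(x)^l\dd x .
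\]
The region $\|x\|>1$ contributes $o(b_r^2)$, by Lemma~\ref{l1}(c) and \eqref{higher}. For $\|x\|\le1$ the sum equals $\E\chi(0)\chi(x)+O(p^2)$, and $p^2r^d=o(b_r^2)$. Therefore $\Var V_r=(1+o(1))w_r^2+o(b_r^2)$. With \eqref{ratio} this proves the first two assertions.

By \eqref{basic}, $J$ is $O(1)$ for $n<d$, $O(\log(1/\eps))$ for $n=d$, and $O(\eps^{d-n})$ for $n>d$. This gives (i)--(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
(a) The case $\tau=0$ is contained in Theorem~\ref{t1}. Let $\tau>0$, so that $J\to\infty$ by \eqref{ratio}. Fix an integer $q>2d/\gamma_0$ and put
\[
X(x):=\sum_{l\ge q}\chi_l(x),\qquad W_r:=w_r^{-1}\int_{\Delta(r)}X(x)\dd x .
\]
By Lemma~\ref{l1}(c) and \eqref{higher}, $M_r-\E M_r-b_rR_r-w_rW_r$ has $\mathbf L_2$-norm $o(b_r)$. So it suffices to prove that $(R_r,W_r)\tod(R,\mathcal N)$. Lemma~\ref{l1} also gives
\begin{equation}\label{X}
|X(x)-\chi(x)|\le Cp\,(1+\|\eta(x)\|^q),\qquad\int_{\R^d}|\E X(0)X(x)|\dd x\le Cp^2J .
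\end{equation}

Choose $\ell=\ell(r)\to\infty$ so slowly that $\ell=o(r)$ and $\vartheta:=\ell^d/J\to0$. Consider those cubes
\begin{equation}\label{cubes}
Q_j:=(\ell+\sqrt\ell)j+[0,\ell]^d,\qquad j\in\mathbb Z^d,
\end{equation}
which lie in $\Delta(r)$. Their number is $N\sim|\Delta|(r/\ell)^d$, they leave a volume $o(r^d)$ uncovered, and $Q_i$ and $Q_j$ are at distance at least $\sqrt\ell\,\|i-j\|$. Put $X_j:=w_r^{-1}\int_{Q_j}X(x)\dd x$. By \eqref{X}, $W_r$ is bounded in $\mathbf L_2$ and $W_r-\sum_jX_j\to0$ in $\mathbf L_2$. We shall use the relations
\begin{equation}\label{sizes}
p\ell^d/w_r\asymp(\vartheta/N)^{1/2},\qquad p^2\ell^dJ/w_r^2\asymp1/N .
\end{equation}

\emph{Step 1.} We show that, in probability,
\begin{equation}\label{squares}
\max_j|X_j|\to0,\qquad\sum_jX_j^2\to1 .
\end{equation}
Put $F_j:=M(Q_j)/w_r$. By \eqref{X} and \eqref{sizes}, $\sum_j\E(X_j-F_j)^2\le C\vartheta$, so it is enough to prove \eqref{squares} for the $F_j$. Lemma~\ref{l1}(b) and $\ell^d=o(J)$ give $\E F_j^2\sim1/N$. The event $\chi(x)\chi(x')=1$ says that $Z(x,x')$ lies in a cone. By Lemmata~\ref{l2}(a) and~\ref{l3}(a), therefore, $\E F_i^2F_j^2\sim1/N^2$ uniformly in $i\ne j$.

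The function $\varphi(y):=\min(y,y^2)$ satisfies $\varphi(y+y')\le y^2+2y'$ for $y,y'\ge0$. Hence Lemma~\ref{l4} with $D=Q_j$ gives
\[
\sum_j\E F_j^2\min(1,F_j)=\frac p{w_r}\sum_j\int_{Q_j}\E^x\varphi(F_j)\dd x\le C\delta^{-n}(J/r^d)^{1/2}+C\delta^{n-d}.
\]
As $\delta$ is arbitrary, the left-hand side tends to zero. Thus $\sum_j\E F_j^2\mathbf 1\{F_j>t\}\to0$ for each $t>0$, and $\max_jF_j\to0$ in probability. The sum $\sum_jF_j^2\mathbf 1\{F_j\le t\}$ has mean $1+o(1)$ and second moment at most $1+t^2+o(1)$. Letting $t\to0$ proves \eqref{squares}.

\emph{Step 2.} For $k\ge1$ let $S_k:=\sum X_{j_1}\cdots X_{j_k}$, summed over ordered tuples of distinct indices. We show that $\E S_k^2\le C_k$ for large $r$.

Regard $X(x)$ as a function $f$ of $Z=\eta(x)$. By \eqref{X} and the scale invariance of $\chi$, we have $\E|f(2Z)|\le Cp$. Likewise, regard $X(x)X(x')$ as a function $f$ of $Z=Z(x,x')$. Since $\|Z\|$ is independent of $(\chi(x),\chi(x'))$, we get
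\[
\E|f(2Z)|\le C\bigl(\E\chi(x)\chi(x')+p^2\bigr).
\]
The integral of this bound over $Q_j\times Q_j$ is at most $Cp^2\ell^dJ$.

In a term of $S_k^2$, some $i$ indices occur twice and $2(k-i)$ indices occur once. Call the latter single. Apply Lemma~\ref{l2}(b) under the integrals, with order $q$ for single indices and order $0$ for the others. By Lemma~\ref{l3}(a) and \eqref{sizes}, the expectation of the term is at most
\begin{equation}\label{term}
C\vartheta^{k-i}N^{-k}\prod_{j\ \rm single}(1+d_j)^{-\gamma_0q/2}
\end{equation}
in modulus, where $d_j$ is the distance from $j$ to the nearest other index of the term.

Join each single index to a nearest other index. Every component of the resulting graph contains a repeated index or at least two single ones, so there are at most $k$ components. For each of the finitely many possible graphs, keep only the factors belonging to a spanning forest and sum over the indices, starting from the leaves. Since $\gamma_0q/2>d$, each component contributes $O(N)$. Thus the products in \eqref{term} sum to $O(N^k)$, and $\E S_k^2\le C_k$.

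\emph{Step 3.} We show that
\begin{equation}\label{orth}
\E R_r^iS_k\to0,\qquad i\ge0,\quad k\ge1 .
\end{equation}
Let $\eta^*:=u\eta+\sqrt{1-u^2}\,\tilde\eta$, where $\tilde\eta$ is an independent copy of $\eta$ and $u:=1/(4\nu^2)$ with $\nu=2k(m+n)$. Let $S_k^*$ be $S_k$ computed from $\eta^*$. All correlations between $\eta$ and $\eta^*$ are at most $u$. So Lemma~\ref{l2}(b) applies to a term of $S_kS_k^*$ with all $2k$ factors treated as single, even when two of them belong to the same cube; in that case $d_j=0$. The summation in Step~2 gives $|\E S_kS_k^*|\le C\vartheta^k\to0$.

By Mehler's formula, $\E S_kS_k^*=\sum_{l\ge0}u^l\E(\Pi_lS_k)^2$, where $\Pi_l$ is the projection on the $l$th Wiener chaos. Hence $\Pi_lS_k\to0$ in $\mathbf L_2$ for each $l$. The variable $R_r^i$ is bounded in $\mathbf L_2$ and has no chaos terms of order above $2i$. This proves \eqref{orth}.

\emph{Step 4.} As formal power series in $t$,
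\[
1+\sum_{k\ge1}\frac{t^k}{k!}S_k=\prod_j(1+tX_j)=\exp\Bigl(\sum_{l\ge1}\frac{(-1)^{l-1}t^l}{l}\sum_jX_j^l\Bigr).
\]
By \eqref{squares}, $\sum_jX_j^l\to0$ in probability for $l\ge3$. Comparing with $e^{tw-t^2/2}=\sum_kH_k(w)t^k/k!$, we see that $S_k-H_k(W_r)\to0$ in probability.

Let $(R,W)$ be a subsequential limit in law of $(R_r,W_r)$. By Step~2 the products $R_r^iS_k$ are bounded in $\mathbf L_{3/2}$. Hence $R^iH_k(W)$ is integrable, and by \eqref{orth} its mean is zero for $k\ge1$. Thus $(R,W)$ has the same mixed moments as the independent pair $(R,\mathcal N)$. The latter has an exponential moment, so the two laws coincide. This proves (a).

(b) If $J=o(r^d)$, then $\Var M_r=o((\E M_r)^2)$ by Theorem~\ref{t1}. Conversely, suppose that along a sequence $J\ge cr^d$ and $M_r/\E M_r\to1$ in probability. This convergence then holds in $\mathbf L_1$, because the variables are nonnegative with mean one. Let $\hat\Pb$ have density $M_r/\E M_r$ with respect to $\Pb$. It is the average of $\Pb^x$ over $x\in\Delta(r)$, and its total variation distance from $\Pb$ tends to zero.

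Since $\E M_r\le CpJ$, the variables $(M_r-\E M_r)/(pJ)$ tend to zero in $\hat\Pb$-probability. By Lemma~\ref{l4} with $D=\Delta(r)$ they are uniformly integrable under $\hat\Pb$. Their $\hat\Pb$-means must therefore tend to zero. But these means equal $\Var M_r/(pJ\,\E M_r)$, which is bounded below by Theorem~\ref{t1}. This is a contradiction.

(c) Sufficiency is part of Theorem~\ref{t1}. If \eqref{LO} holds, then $M_r/\E M_r\to1$ in probability, so $J=o(r^d)$ by (b). If \eqref{crit} failed, then (a) would apply along a sequence with $\tau>0$. For $\tau=1$ the variables in \eqref{LO} would not be tight. For $\tau<1$ they would converge to $R+\tau\mathcal N/(1-\tau)$, whose variance exceeds that of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
We write $M_r(\eps)$ to show the dependence on the level. On the open set $\{g(\xi)>0\}$ put $\Theta:=\zeta/g(\xi)$, with Jacobian matrix $\Theta'$. The excursion set is $\{\|\Theta\|<\eps\}$.

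Let $\delta:=r^{-d^2}$. Choose a smooth function $\psi_0$ with values in $[0,1]$, supported in $\Delta(r)$, such that $\|\nabla\psi_0\|\le C/\delta$ and $\int_{\Delta(r)}(1-\psi_0)\le Cr^{d-1}\delta$. Fix a smooth $\psi_1$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define
\[
\psi:=\psi_0\,\psi_1(g(\xi)/\delta)\,\psi_1(|\det\Theta'|/\delta),\qquad\Psi(\eps):=\eps^{-d}\int\psi(x)\chi(x)\dd x .
\]

Under $\Pb^x$ the moments of $\eta(x)$ and of its derivatives up to order two are bounded uniformly in $\eps$, by Gaussian regression on $\eta(x)$. Clearly $\Pb^x(g(\xi(x))<2\delta)\le C\delta^d$. Given $\xi$ and $\zeta(x)$, the matrix $g(\xi(x))\Theta'(x)$ has independent Gaussian entries with a fixed positive variance. The modulus of its determinant is the product of the distances from each row to the span of the preceding rows. It is therefore less than $t$ with conditional probability at most $Ct^{1/d}$. Hence $\Pb^x(|\det\Theta'(x)|<2\delta)\le C\delta^{1/d}$, and
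\begin{equation}\label{cut}
\E|\eps^{-d}M_r(\eps)-\Psi(\eps)|\le Cr^d\delta^{1/d}=C,\qquad0<\eps\le1 .
\end{equation}

Near the compact support of $\psi$, the map $\Theta$ is a local $C^2$ diffeomorphism. So the image of $\psi\dd x$ under $\Theta$ has a $C^1$ density $f$, and $\Psi(\eps)=\int_{\|y\|<1}f(\eps y)\dd y$. Integration by parts shows that $\partial_if$ is the density of the image of $\operatorname{div}(\psi(\Theta')^{-1}e_i)\dd x$, where $e_i$ is the $i$th basis vector. Thus
\[
\Bigl|\frac{\mathrm d\Psi}{\mathrm d\eps}\Bigr|\le\eps^{-d}\sum_{i=1}^d\int\chi(x)\,\bigl|\operatorname{div}(\psi(\Theta')^{-1}e_i)(x)\bigr|\dd x .
\]
Each divergence is at most $\delta^{-C}$ times a fixed polynomial in the norms of $\eta(x)$ and its first two derivatives. Therefore $\E|\mathrm d\Psi/\mathrm d\eps|\le Cr^K$ for a constant $K$, uniformly in $\eps\le1$. With $\eps_0:=r^{-K}$ and \eqref{cut}, this yields
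\[
\E\bigl|\eps^{-d}M_r(\eps)-\eps_0^{-d}M_r(\eps_0)\bigr|\le C,\qquad0<\eps\le\eps_0 .
\]
By \eqref{p}, $\eps^{-d}b_r$ is asymptotic to a fixed multiple of $r^dB(r)^{\kappa/2}$, which tends to infinity. So we may replace $\eps$ by $\max(\eps,\eps_0)$, and Theorem~\ref{t1}(ii) applies to that level.
\end{proof}

\section{Compound Poisson limit theorem}\label{s6}

When $J\asymp r^d$, individual clusters of exceedances are no longer negligible, and the limit depends on the local behaviour of the field. We use the customary condition of extreme value theory.

\begin{assumption}\label{a3}
$2(1-B(t))\sim c_0^2t^{2\beta}$ as $t\to0$, where $c_0>0$ and $0<\beta\le1$.
\end{assumption}

Put $\rho:=(\eps/c_0)^{1/\beta}$. Then $J$ is of order $1$, $\log(1/\rho)$ or $\rho^{d-n\beta}$ according as $n\beta<d$, $n\beta=d$ or $n\beta>d$. In the first case Theorem~\ref{t1} covers all levels. From now on let $n>d$ and $n\beta\ge d$.

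Let $Z_\beta(t)$, $t\in\R^d$, consist of $n$ independent fractional Brownian fields, vanishing at the origin and with increment variance $\|t-t'\|^{2\beta}$. For $\beta=1$ this is a random linear map. Let $\Gamma_2$ have density $te^{-t}$, $t>0$. Take both independent of $(U,V)$, and define
\[
\begin{array}{lll}
s:=\rho^d,&\Xi:=|\{t\in\R^d:\|V+Z_\beta(t)\|<g(U)\}|&\text{if }n\beta>d,\\[6pt]
s:=\dfrac{d\,\omega_d\,\omega_n}{2(2\pi)^{n/2}}\,\rho^d\log\dfrac1\rho,\quad&\Xi:=g(U)^n\,\Gamma_2&\text{if }n\beta=d.
\end{array}
\]
In both cases $s\asymp pJ$, and $\Xi>0$ almost surely. Put $\Xi_\eps(x):=s^{-1}M(\{y:\|y-x\|\le1\})$.

\begin{lemma}\label{l5}
Let Assumptions~\ref{a1}--\ref{a3} hold, $n>d$ and $n\beta\ge d$. Suppose that $\eps\to0$ and that the mutual distances of $x_1,\dots,x_k$ tend to infinity. Conditionally on $\chi(x_1)\cdots\chi(x_k)=1$, the variables $\Xi_\eps(x_i)$ converge jointly in law to independent copies of $\Xi$. Also, $\E^0\Xi_\eps(0)\to\E\Xi<\infty$.
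\end{lemma}

The factor $\Gamma_2$ is a size-biased exponential variable, so the case $n\beta=d$ is a counterpart of the Kallianpur--Robbins law \cite{kr,kono}. The form of the limit in part (b) below goes back to Berman \cite{ber83}.

\begin{theorem}\label{t4}
Let Assumptions~\ref{a1}--\ref{a3} hold, $n>d$ and $n\beta\ge d$.

\noindent{\rm(a)} $w_r^2\sim s\,\E M_r\,\E\Xi$.

\noindent{\rm(b)} If $\E M_r/s\to\lambda_0\in(0,\infty)$, then $M_r/s$ converges in distribution to the compound Poisson law with Laplace transform
\[
\exp\Bigl(-\lambda_0\,\E\frac{1-e^{-t\Xi}}{\Xi}\Bigr),\qquad t\ge0 .
\]
{\rm(c)} If $\E M_r/s\to0$, then $M_r/\E M_r\to0$ in probability.
\end{theorem}

Since $\E M_r/s\asymp r^d/J$, the remaining case $\E M_r/s\to\infty$ is that of Theorem~\ref{t2}(a).

\begin{example}
The generalized Linnik covariance $B(t)=(1+t^{2\beta})^{-\alpha/(2\beta)}$, with $0<\beta\le1$ and $0<\alpha<d/\kappa$, satisfies Assumptions~\ref{a1}--\ref{a3} in every dimension. If $n\beta<d$, or if $n=d$ and $\beta=1$, then \eqref{LO} holds at all levels. If $n\beta>d$ and $a(r)=r^\theta$, put
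\[
\theta_1:=\frac{\kappa(d-\kappa\alpha)}{n-d/\beta},\qquad\theta_2:=\frac{\kappa d}{n-d/\beta}.
\]
The limits are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Level&Variable&Limit\\\hline
$0<\theta<\theta_1$&$(M_r-\E M_r)/b_r$&$R$\\
$\theta=\theta_1$&$(M_r-\E M_r)/b_r$&$R+c\,\mathcal N$, with $c=\lim w_r/b_r>0$\\
$\theta_1<\theta<\theta_2$&$(M_r-\E M_r)/w_r$&$\mathcal N$\\
$\theta=\theta_2$&$M_r/s$&compound Poisson\\
$\theta>\theta_2$&$M_r/\E M_r$&$0$\\\hline
\end{tabular}
\end{center}
If $n\beta=d$ and $\beta<1$, the same transitions occur at $\log a\asymp r^{d-\kappa\alpha}$ and $\log a\asymp r^d$.

The Cauchy model simulated in \cite{lo} has $d=2$, $\alpha=1/2$ and $\beta=1$. For $F_{1,2}$, condition \eqref{old} allows $\theta<1/4$, whereas every level is admissible. For $F_{1,3}$ it allows $\theta<1/6$, whereas $\theta_1=2$ and $\theta_2=4$.
\end{example}

\section{Proofs of the results of Section~\ref{s6}}\label{s7}

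\begin{proof}[Proof of Lemma~\ref{l5}]
Denote the conditional law by $\tilde\Pb$. By Lemmata~\ref{l2}(a) and~\ref{l3}(a),
\begin{equation}\label{far}
\E\prod_i\chi(x_i)\sim p^k,\qquad\tilde\E\chi(y)\le C\,\E^{x_i}\chi(y),
\end{equation}
where the inequality holds when $y$ is sufficiently far from all $x_j$, $j\ne i$. By dominated convergence of densities, under $\tilde\Pb$ the vectors $(\xi(x_i),\zeta(x_i)/\eps)$ converge in law to independent copies of $(U,V)$.

\emph{The case $n\beta>d$.} By Assumption~\ref{a3}, the covariance of each field $(\zeta(x_i+\rho t)-\zeta(x_i))/\eps$ converges to that of $Z_\beta$. Its covariances with $\zeta(x_i)$ are $O(\eps)$. Its covariances with the other $\zeta(x_j)$ and with the other such fields tend to zero by Lemma~\ref{l3}(a). The increments $\xi(x_i+\rho t)-\xi(x_i)$ have variances tending to zero.

Gaussian regression on $\eta(x_1),\dots,\eta(x_k)$ now shows that, under $\tilde\Pb$, the finite-dimensional distributions of the fields $\chi(x_i+\rho t)$ converge to those of independent copies of $\mathbf 1\{\|V+Z_\beta(t)\|<g(U)\}$. The integrals of these fields over $\|t\|\le A$ are bounded. Their joint moments converge by dominated convergence, so they converge jointly in law. By \eqref{far} and Lemma~\ref{l1}(b), the rest of $\Xi_\eps(x_i)$ has conditional mean at most
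\[
Cp\rho^{-d}\int_{\|y\|>A\rho}\|y\|^{-n\beta}\dd y\le CA^{d-n\beta}.
\]
Letting $A\to\infty$ proves both assertions.

\emph{The case $n\beta=d$.} Here $\beta<1$, and $\sigma(t)\asymp t^\beta$ on $[0,1]$. For fixed $K$, inequality \eqref{split} with a small fixed $\delta$ gives
\begin{equation}\label{tail}
\bar\Phi(K/t)\ge ct^{2\beta},\qquad0<t\le1 .
\end{equation}
For $0<t\le t'\le1$ put $t'':=\sqrt{tt'}$. Splitting at $1/t''$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{scales}
\int\min(1,\lambda t)\min(1,\lambda t')\,\Phi(\mathrm d\lambda)\le\frac t{t''}\sigma(t'')\sigma(t')+\sigma(t)\sigma(t'')=o\bigl((tt')^\beta\bigr)
\end{equation}
as $t/t'\to0$. With $t'=1$ this also gives $\int\min(1,\lambda t)\,\Phi(\mathrm d\lambda)=o(t^\beta)$. Thus, wherever they are located, a short increment is asymptotically uncorrelated with any value of the field and with any much longer increment of length at most $1$.

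First let $k=1$ and $x_1=y_0=0$. We claim that for bounded continuous $\varphi$ and integers $l\ge0$,
\begin{equation}\label{mom}
\E^0\bigl[\varphi(\xi(0))\,\Xi_\eps(0)^l\bigr]\to(l+1)!\,\E\bigl[\varphi(U)g(U)^{nl}\bigr]=\E\bigl[\varphi(U)\,\Xi^l\bigr].
\end{equation}
The case $l=0$ is known. For $l\ge1$, the left-hand side is $p^{-1}s^{-l}$ times the integral of
\[
I(y):=\E\Bigl[\varphi(\xi(0))\prod_{i=0}^l\chi(y_i)\Bigr]
\]
over $\|y_1\|,\dots,\|y_l\|\le1$.

Start from the singletons $\{y_i\}$ and repeatedly merge the two closest groups, ignoring ties, which form a null set. Let $t_1\le\dots\le t_l\le1$ be the distances at which the mergers occur. They are the edge lengths of the minimal spanning tree. Let $h_j$ be the difference between the points with the smallest labels in the two groups merged at step $j$. Then $t_j\le\|h_j\|\le lt_j$. The number of possible merging histories is $\prod_{j=2}^{l+1}\binom j2=(l+1)!\,l!/2^l$. For each history, the map $y\mapsto h$ is linear and preserves volume.

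List the points starting from $y_0$, each time choosing the point closest to those already listed. The successive distances are the $t_j$ in some order. By Lemmata~\ref{l1}(a) and~\ref{l3}(b) and by \eqref{tail},
\begin{equation}\label{dom}
|I(y)|\le Cp\prod_{j=1}^l\min\bigl\{1,(\rho/\|h_j\|)^d\bigr\}.
\end{equation}
Put $\Lambda:=\log(1/\rho)$. Call $h$ separated if each term of the sequence $\rho,\|h_1\|,\dots,\|h_l\|,1$ is at least $\Lambda$ times the preceding one. If a configuration is not separated, then either $\|h_1\|\le\Lambda\rho$, or one of the later ratios lies in $[1/l,\Lambda]$. By \eqref{dom}, such configurations contribute $O(p\rho^{dl}\Lambda^{l-1}\log\Lambda)=o(ps^l)$ to the integral. For small $\eps$, every separated $h$ corresponds to a configuration in the unit ball with the prescribed history.

Consider $\zeta(0)$ together with the increments of $\zeta$ along the $h_j$, divided by $c_0\|h_j\|^\beta$. By \eqref{scales}, their covariance matrix tends to the identity uniformly over separated configurations. Given $\xi$, the event in $I(y)$ confines each $\zeta(y_i)$ to the centred ball of radius $\eps g(\xi(y_i))$. Moreover, $\eps/\|h_j\|^\beta\to0$, and $\xi(y_i)-\xi(0)\to0$ with all moments. Integrating the Gaussian density over these balls and using \eqref{p}, we obtain, uniformly,
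\[
I(y)=p\Bigl(\E\bigl[\varphi(U)g(U)^{nl}\bigr]+o(1)\Bigr)\prod_{j=1}^l\frac{\omega_n}{(2\pi)^{n/2}}\Bigl(\frac\rho{\|h_j\|}\Bigr)^d .
\]
The integral of the last product over separated $h$ is asymptotic to $(2s)^l/l!$. Multiplying by the number of histories proves \eqref{mom}. The choice $\varphi=1$, $l=1$ gives the convergence of the mean.

For $k>1$, apply the same decomposition around each $x_i$ to $\tilde\E\prod_i\varphi(\xi(x_i))\Xi_\eps(x_i)^{l_i}$. Listing the $k$ configurations one after another in Lemma~\ref{l1}(a) gives the product of the bounds \eqref{dom}. By Lemma~\ref{l3}(a), values and normalized increments from different configurations are uniformly asymptotically uncorrelated. Hence the joint covariance matrix again tends to the identity, and the limit is $\prod_i\E[\varphi(U)\Xi^{l_i}]$.

If $\varphi\ge0$ has compact support, the measure $\E[\varphi(U)\mathbf 1\{\Xi\in\cdot\}]$ has an exponential moment. The method of moments then gives weak convergence of the joint laws weighted by $\prod_i\varphi(\xi(x_i))$. The $\xi(x_i)$ are tight under $\tilde\Pb$, so letting $\varphi\uparrow1$ completes the proof.
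\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
(a) By definition, $w_r^2=s\,\E M_r\,\E^0\Xi_\eps(0)$, and Lemma~\ref{l5} applies.

(b) Here $J\asymp r^d$. Use the cubes \eqref{cubes} with $\ell\to\infty$ and $\ell=o(r)$, and put $F_j:=M(Q_j)/s$. Then $\E|M_r/s-\sum_jF_j|\to0$. Fix $t>0$ and let $f(y):=(1-e^{-ty})/y$, which is bounded and Lipschitz on $[0,\infty)$. For distinct $j_1,\dots,j_k$,
\[
\E\prod_{i=1}^k\bigl(1-e^{-tF_{j_i}}\bigr)=s^{-k}\int_{Q_{j_1}\times\dots\times Q_{j_k}}\E\prod_{i=1}^k\chi(x_i)f(F_{j_i})\dd x_1\cdots\mathrm dx_k .
\]
Outside a fraction $O(1/\ell)$ of the domain, each $x_i$ is at distance more than $1$ from the boundary of its cube. For such points, \eqref{far} and Lemma~\ref{l1}(b) give $\tilde\E|F_{j_i}-\Xi_\eps(x_i)|\le Cp\ell^d/s\to0$. By \eqref{far} and Lemma~\ref{l5}, the last display is asymptotic to $(p\ell^d\,\E f(\Xi)/s)^k$, uniformly in the indices. Its sum over unordered $k$-tuples therefore tends to $(\lambda_0\E f(\Xi))^k/k!$. The Bonferroni inequalities for $\prod_j(1-(1-e^{-tF_j}))$ now give
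\[
\E e^{-t\sum_jF_j}\to e^{-\lambda_0\E f(\Xi)} .
\]

The limit is compound Poisson provided that $\E\Xi^{-1}<\infty$. For $n\beta=d$ this follows from the densities of $g(U)$ and $\Gamma_2$. For $n\beta>d$, self-similarity shows that $\Xi$ has the law of $g(U)^{d/\beta}\Xi_1$. Here $\Xi_1$ is independent of $U$ and is the volume of $\mathcal E_v:=\{t:\|v+Z_\beta(t)\|<1\}$, with $v$ uniform in the unit ball. We have $\E g(U)^{-d/\beta}<\infty$ because $d/\beta<n$. Under the measure $\mathrm dv\times\Pb$, the field $v+Z_\beta(t)$ is homogeneous. Hence, with $Q=[0,1]^d$ and $0/0:=0$,
\[
\omega_n\E\Xi_1^{-1}=\int_{\R^n}\E\frac{|\mathcal E_v\cap Q|}{|\mathcal E_v|}\dd v\le\omega_n\E\Bigl(1+\sup_Q\|Z_\beta\|\Bigr)^n<\infty .
\]

(c) For each $A>0$, averaging $\Pb^x$ over $\Delta(r)$ gives
\[
\E\Bigl[\frac{M_r}{\E M_r}\mathbf 1\{M_r\le A\,\E M_r\}\Bigr]\le\Pb^0\bigl(\Xi_\eps(0)\le A\,\E M_r/s\bigr)+O(1/r).
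\]
This tends to zero by Lemma~\ref{l5}, since $\Xi>0$. As $\Pb(M_r>A\,\E M_r)\le1/A$, the claim follows.
\end{proof}

\section{Conclusions}\label{s8}

The behaviour of the sojourn measure above a moving level is governed by the size of $J$ relative to $r^dB(r)^\kappa$ and $r^d$. For $d\ge2$ and $n\ne d$ we have found exactly the levels at which the limit theorems of \cite{lo} hold, under Assumption~\ref{a1} alone. The mean-square criterion of Theorem~\ref{t1} is exact for all $n$ and $d$. The following problems are not settled here:
\begin{itemize}
\item to find the exact condition for \eqref{LO} when $n=d$, $J$ is unbounded and the paths are not twice continuously differentiable;
\item to decide what remains of Theorem~\ref{t2} for processes on the line that violate Assumption~\ref{a2};
\item to describe the possible limits at $J\asymp r^d$ without Assumption~\ref{a3}.
\end{itemize}

\end{document}
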